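\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{formula}{}
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{thm}[formula]{Theorem}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Semisimple algebras with standard integral table bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the recognition problem for standard integral table algebras. A semisimple algebra over $\C$ has a standard integral table basis if and only if it has a one-dimensional component and is not of the form $\C\oplus M_d(\C)$ with $d\ge 2$. Necessity was proved by Herman, Muzychuk and Xu, and we prove sufficiency by an explicit construction. The basis can always be chosen primitive and with integral multiplicities. We also show that every semisimple algebra with a one-dimensional component, including $\C\oplus M_d(\C)$, has a standard rational table basis. Finally, we determine the real algebras that are spanned by a reality-based algebra basis or by a table basis.
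\end{abstract}

\smallskip
{\small \noindent {\it Key words:} Table algebras, reality-based algebras, character degrees, association schemes.}

\section{Introduction}

Let $A$ be a finite-dimensional algebra over $\C$, and let $*$ be a conjugate-linear anti-automorphism of $A$ whose square is the identity. Given a basis $\B=\{b_0,b_1,\dots,b_r\}$ of $A$, write $b_ib_j=\sum_k\lambda_{ijk}b_k$. The pair $(A,\B)$ is a {\it reality-based algebra} ({\it RBA}), and $\B$ is an {\it RBA-basis}, when
\begin{enumerate}
\item $b_0=1$, and all $\lambda_{ijk}$ are real;
\item $*$ permutes $\B$, say $b_i^*=b_{i^*}$; and
\item $\lambda_{ij0}=0$ for $j\ne i^*$, while $\lambda_{ii^*0}=\lambda_{i^*i0}>0$.
\end{enumerate}
These conditions force $A$ to be semisimple. The {\it rank} is the dimension of $A$. The basis is {\it rational} or {\it integral} if all $\lambda_{ijk}$ lie in $\Q$ or in $\Z$, respectively.

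A {\it positive degree map} is an algebra homomorphism $\delta:A\to\C$ for which $\delta_i:=\delta(b_i)=\delta(b_i^*)>0$ for all $i$. An RBA-basis with such a map is an RBA$^\delta$-basis. It is {\it standard} if $\delta_i=\lambda_{ii^*0}$ for all $i$, and then $n=\sum_i\delta_i$ is its {\it order}. A {\it table basis} is an RBA$^\delta$-basis with nonnegative structure constants, and in this case $(A,\B)$ is a {\it table algebra}. The elements of a finite group form a standard integral table basis. So do its class sums, and so do the adjacency matrices of an association scheme. We refer to \cite{AFM} and \cite{B09} for the general theory.

The first problem on Brauer's list \cite{Br} asks which semisimple algebras are group algebras. The corresponding {\it recognition problem} for RBAs and table algebras was studied by Herman, Muzychuk and Xu \cite{HMX}. They proved that every semisimple algebra over $\C$ has a rational RBA-basis, and that it has an RBA$^\delta$-basis if it has a one-dimensional component. For $\C\oplus M_d(\C)$ they constructed an RBA$^\delta$-basis with structure constants in $\Q(\sqrt d)$, and for $d=2$ they found a rational table basis. In the other direction, they showed that $\C\oplus M_d(\C)$ has no standard integral RBA$^\delta$-basis when $d\ge2$; see also Blau's theorem on equal multiplicities \cite{B10}. This leaves the question of which algebras with three or more simple components have standard integral table bases.

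The main result of this article is that all of them do, provided one component is one-dimensional. This includes the algebras $\C\oplus M_d(\C)\oplus M_e(\C)$ with $d,e\ge2$, although neither $\C\oplus M_d(\C)$ nor $\C\oplus M_e(\C)$ has such a basis. Section 2 collects the facts we need about traces and multiplicities. Section 3 contains the construction and the classification (Theorem \ref{main}). The construction is a noncommutative version of the parameters of nets \cite{Bruck}, with orthogonal idempotents replaced by an orthogonal basis whose sum is the identity. Integrality comes from choosing two such bases with coprime denominators. Section 4 gives examples of ranks $6$ and $9$. In Section 5 we check that our table algebras satisfy a parity condition and the Krein condition for association schemes. We do not decide whether they are realized by schemes. Section 6 treats real algebras.

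\section{Traces and multiplicities of RBAs}

Let $F$ be $\Q$ or $\R$. By a {\it traced algebra} over $F$ we mean a finite-dimensional $F$-algebra $C$ with an $F$-linear involution $*$ and a linear map $t:C\to F$ such that
$$t(1)=1,\qquad t(xy)=t(yx),\qquad t(x^*)=t(x),\qquad t(xx^*)>0\ \mbox{ for } x\ne0.$$
Then $\langle x,y\rangle=t(xy^*)$ is a positive definite symmetric bilinear form, and $*$ is an isometry of it.

If $\B$ is an RBA-basis with structure constants in $F$, then taking the coefficient of $b_0$ makes $F\B$ a traced algebra in which $\B$ is orthogonal. Conversely, let $\{c_i\}$ be an orthogonal basis of a traced algebra $C$ that contains $1$ and is permuted by $*$. The coefficient of $1$ in $c_ic_j$ is $t(c_ic_j)=\langle c_i,c_j^*\rangle$, so $\{c_i\}$ is an RBA-basis of $\C\otimes_F C$. We call it an RBA-basis of $C$. The following lemma is a variant of the construction in \cite[\S2]{HMX}.

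\begin{lemma}\label{split}
Let $C=M_{d_1}(\Q)\oplus\dots\oplus M_{d_s}(\Q)$, viewed as an algebra of block diagonal matrices of size $e=d_1+\dots+d_s$. With transposition and $t=\frac1e\tr$, it is a traced algebra that has an RBA-basis.
\end{lemma}

\begin{proof}
Take $I_e$, the off-diagonal matrix units that lie in $C$, and the diagonal matrices $\mathrm{diag}(1,\dots,1,-j,0,\dots,0)$ with $j$ entries equal to $1$, for $1\le j<e$. These form an orthogonal basis that is closed under transposition.
\end{proof}

Now let $\B$ be a standard RBA$^\delta$-basis of $A$ of order $n$. Its {\it standard feasible trace} is the map $\tau(\sum_i\xi_ib_i)=n\xi_0$. The axioms give
\begin{equation}\label{orth}
\tau(b_ib_j^*)=n\delta_i\,[i=j],
\end{equation}
where $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We have $\tau=\sum_{\chi\in\irr(A)}m_\chi\chi$ for positive numbers $m_\chi$, called the {\it multiplicities}, and $m_\delta=1$ (see \cite{Hig87} and \cite{B09}). For an association scheme, $\tau$ is the character of the standard module, so the multiplicities are integers.

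We include the short proof of the known obstruction.

\begin{proposition}[{\cite[\S4]{HMX}}]\label{obst}
If $\C\oplus M_d(\C)$ has a standard integral RBA$^\delta$-basis, then $d=1$.
\end{proposition}

\begin{proof}
Write $\tau=\delta+m\chi$, so that $m=(n-1)/d$. For $i\neq0$ we have $\tau(b_i)=0$, so $\chi(b_i)=-\delta_i/m$. This is a negative rational number and an algebraic integer, so it is at most $-1$. These $d^2$ values add up to $-(n-1)/m=-d$. Hence $d^2\le d$.
\end{proof}

\section{Standard table bases of semisimple algebras}\label{s-main}

A {\it partition basis} of a traced algebra $C$ is an orthogonal basis $\U=\{u_1,\dots,u_r\}$ that is permuted by $*$ and satisfies
$$u_1+\dots+u_r=1.$$
For such a basis we write
$$u_i^*=u_{i^*},\qquad a_i=t(u_i),\qquad u_iu_j=\sum_{k=1}^r\gamma_{ijk}u_k.$$
Orthogonality gives $a_i=\langle u_i,1\rangle=\langle u_i,u_i\rangle>0$. Also $a_{i^*}=a_i$, $\sum_ia_i=1$, and
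\begin{equation}\label{tsum}
\sum_{k}\gamma_{ijk}a_k=t(u_iu_j)=[j=i^*]\,a_i.
\end{equation}
When $F=\Q$, the {\it denominator} of $\U$ is the least common denominator of all the $a_i$ and $\gamma_{ijk}$. We first show that the denominator can be made to avoid any finite set of primes.

\begin{lemma}\label{denom}
Let $C$ be a traced algebra over $\Q$ that has an RBA-basis, and let $M\ge2$ be an integer. Then $C$ has a partition basis whose denominator is coprime to $M$.
\end{lemma}

\begin{proof}
Let $\{c_1=1,c_2,\dots,c_r\}$ be an RBA-basis of $C$. Multiplying $c_2,\dots,c_r$ by a positive integer $f$ multiplies each structure constant of a product $c_ic_j$ with $i,j\ge2$ by $f$ or by $f^2$. So we may assume that all of these constants lie in $4M\Z$. In particular, $w_i:=\langle c_i,c_i\rangle\in4M\Z$ for $i\ge2$. Put
$$v=2c_1+c_2+\dots+c_r,\qquad N=\tfrac14\langle v,v\rangle=1+\tfrac14(w_2+\dots+w_r).$$
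Then $N\equiv1\pmod M$, so $N(N-2)$ is a nonzero integer coprime to $M$. Let $R=\Z[1/(N(N-2))]$, and let $L$ be the $R$-span of $c_1,\dots,c_r$. Then $L$ is a ring, and $t(L)\subseteq R$.

Consider the reflection
$$\rho(x)=x-\frac{\langle x,v\rangle}{2N}\,v.$$
It commutes with $*$, because $v^*=v$ and $*$ is an isometry. The numbers $\langle c_1,v\rangle=2$ and $\langle c_i,v\rangle=w_i$ $(i\ge2)$ are even, so $\rho(L)\subseteq L$. As $\rho^2$ is the identity, $\rho(L)=L$. It follows that
$$u_1=\frac{N-2}{N}\,\rho(c_1),\qquad u_i=-\frac1N\,\rho(c_i)\quad(2\le i\le r)$$
form an $R$-basis of $L$ that is orthogonal and is permuted by $*$. Its sum is
$$\rho\Big(\frac{N-2}{N}c_1-\frac1N(c_2+\dots+c_r)\Big)=\rho\Big(c_1-\frac vN\Big)=\rho(\rho(c_1))=1.$$
So it is a partition basis. Since it is an $R$-basis of the ring $L$, all $a_i$ and $\gamma_{ijk}$ lie in $R$.
\end{proof}

Each partition basis of $C$ gives a one-parameter family of standard bases of $F\oplus C$.

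\begin{thm}\label{constr}
Let $\U$ be a partition basis of a traced algebra $C$ over $F$. Let $q\in F$ with $q>1$, and put $l_i=(q+1)a_i$. In $F\oplus C$ define
$$b_0=(1,1),\qquad b_i=\big((q-1)l_i,\ qu_i-l_i1\big)\quad(1\le i\le r).$$
Then $\B=\{b_0,\dots,b_r\}$ is a basis of $F\oplus C$, and the following hold.
\begin{enumerate}
\item[$(i)$] $\B$ is a standard RBA$^\delta$-basis of order $q^2$ of the complexification, where $\delta$ is the projection onto the first coordinate.
\item[$(ii)$] For $1\le i,j,k\le r$,
\begin{equation}\label{lam}
\lambda_{ijk}=l_il_j-[j=i^*]\,l_i-[j=k]\,l_i-[i=k]\,l_j+q\gamma_{ijk}.
\end{equation}
\item[$(iii)$] The standard feasible trace is $\tau(x_0,x)=x_0+(q^2-1)t(x)$.
\item[$(iv)$] Let $\ell=\min_il_i$ and $\gamma=\max_{i,j,k}|\gamma_{ijk}|$. If $\ell(\ell-3)>q\gamma$, then $\lambda_{ijk}>0$ for all $i,j,k\ge1$, and $\B$ is a table basis.
\end{enumerate}
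\end{thm}

\begin{proof}
Since $\sum_il_i=q+1$ and $\sum_iu_i=1$, the sum of the elements of $\B$ is $\B^+=(q^2,0)$. Put
$$p_i=b_i+l_ib_0=q(l_i,u_i)\qquad(1\le i\le r).$$
The elements $\B^+,p_1,\dots,p_r$ span $F\oplus C$, so $\B$ is a basis. Clearly $b_i^*=b_{i^*}$.

By \eqref{tsum} we have $\sum_k\gamma_{ijk}l_k=[j=i^*]\,l_i$. Therefore
$$p_ip_j=q^2(l_il_j,\,u_iu_j)=q\sum_{k=1}^r\gamma_{ijk}p_k+\big(l_il_j-[j=i^*]\,l_i\big)\B^+.$$
Substitute this into $b_ib_j=p_ip_j-l_ib_j-l_jb_i-l_il_jb_0$. The coefficient of $b_k$ for $k\ge1$ is \eqref{lam}, and the coefficient of $b_0$ is
$$q\,[j=i^*]\,l_i+\big(l_il_j-[j=i^*]\,l_i\big)-l_il_j=[j=i^*]\,(q-1)l_i.$$
As $\delta(b_i)=\delta(b_i^*)=(q-1)l_i>0$, this proves (i) and (ii).

The linear map in (iii) takes the value $q^2$ at $b_0$. At $b_i$ with $i\ge1$ its value is
$$(q-1)l_i+(q^2-1)(qa_i-l_i)=(q^2-1)a_i-(q^2-1)a_i=0.$$
So it equals $\tau$.

The hypothesis of (iv) implies $\ell>3$. Hence \eqref{lam} gives
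$$\lambda_{ijk}\ge(l_i-1)(l_j-2)-2-q\gamma\ge\ell(\ell-3)-q\gamma>0.\qedhere$$
\end{proof}

\noindent{\bf Remark.} If $C=F^r$ and the $u_i$ are its primitive idempotents, then \eqref{lam} gives the familiar parameters of a partition of the $q+1$ parallel classes of an affine plane into sets of sizes $l_1,\dots,l_r$.

\begin{corollary}\label{rational}
Every semisimple algebra over $\C$ with a one-dimensional component has a standard rational table basis.
\end{corollary}

\begin{proof}
Apart from $\C$ itself, such an algebra is the complexification of $\Q\oplus C$ with $C$ as in Lemma \ref{split}. By Lemma \ref{denom}, $C$ has a partition basis. Since $\ell=(q+1)\min_ia_i$, Theorem \ref{constr}(iv) applies for all large integers $q$.
\end{proof}

Multiplying $b_1,\dots,b_r$ by a suitable positive integer makes this basis integral, but it is then no longer standard. To get integers directly from \eqref{lam}, we want $q+1$ to clear the denominators of the $a_i$, and $q$ to clear those of the $\gamma_{ijk}$. By Proposition \ref{obst} this cannot be done for $C=M_d(\Q)$ with $d\ge2$. With two summands we can vary the trace without changing the $\gamma_{ijk}$, and this is enough.

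\begin{thm}\label{glue}
Let $(C_1,t_1)$ and $(C_2,t_2)$ be traced algebras over $\Q$ that have RBA-bases, and let $M\ge2$ be an integer. There is a positive integer $\Delta$ coprime to $M$ such that, for every sufficiently large multiple $q$ of $\Delta$, the algebra $\Q\oplus C_1\oplus C_2$ is spanned by a standard integral table basis of order $q^2$ with the following properties:
\begin{enumerate}
\item[$(i)$] $\lambda_{ijk}>0$ for all $i,j,k\ge1$;
\item[$(ii)$] $\tau(x_0,x_1,x_2)=x_0+(q-1)\big(g_1t_1(x_1)+g_2t_2(x_2)\big)$, where $g_1,g_2\ge q/3$ are integers with $g_1+g_2=q+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{denom}, $C_1$ has a partition basis $\U_1$ whose denominator $\Delta_1$ is coprime to $M$. By the same lemma, $C_2$ has a partition basis $\U_2$ whose denominator $\Delta_2$ is coprime to $M\Delta_1$. Put $\Delta=\Delta_1\Delta_2$, and let $q\ge6\Delta$ be a multiple of $\Delta$. By the Chinese remainder theorem there is an integer $g_1$ with
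$$g_1\equiv0\pmod{\Delta_1},\qquad g_1\equiv1\pmod{\Delta_2},\qquad \frac q2\le g_1<\frac q2+\Delta.$$
Then $g_2=q+1-g_1$ is divisible by $\Delta_2$, and $g_1,g_2\ge q/3$.

Make $C=C_1\oplus C_2$ a traced algebra by setting
$$t(x_1,x_2)=\frac{g_1t_1(x_1)+g_2t_2(x_2)}{q+1}.$$
Then $\U=\U_1\cup\U_2$ is a partition basis of $C$. Its nonzero structure constants are those of $\U_1$ and $\U_2$. In particular they do not depend on $q$, and every $q\gamma_{ijk}$ is an integer. For $u_i\in\U_h$ we have
$$l_i=(q+1)t(u_i)=g_ht_h(u_i),$$
which is an integer because $\Delta_h$ divides $g_h$. By \eqref{lam} and the equality $\lambda_{ii^*0}=(q-1)l_i$, the basis given by Theorem \ref{constr} is integral. Part (iii) of that theorem gives (ii).

Let $a>0$ be the least of the numbers $t_h(u)$ with $u\in\U_h$ and $h=1,2$. Then
\begin{equation}\label{size}
aq/3\le l_i\le q+1\qquad(1\le i\le r).
\end{equation}
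Neither $a$ nor $\gamma$ depends on $q$, so $\ell(\ell-3)>q\gamma$ for large $q$. Theorem \ref{constr}(iv) now gives (i).
\end{proof}

A nonempty subset of a table basis is {\it closed} if it is $*$-invariant and spans a subalgebra. The basis $\B$ is {\it primitive} if it has no closed subsets other than $\{b_0\}$ and $\B$. We can now prove the classification.

\begin{thm}\label{main}
For a nonzero semisimple algebra $A$ over $\C$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $A$ has a standard integral RBA$^\delta$-basis.
\item[$(ii)$] $A$ has a standard integral table basis.
\item[$(iii)$] $A$ has a primitive standard integral table basis with integral multiplicities.
\item[$(iv)$] $A$ has a one-dimensional component, and $A\not\simeq\C\oplus M_d(\C)$ for all $d\ge2$.
\end{enumerate}
If these hold and $A$ has at least three simple components, then $A$ has a basis as in $(iii)$ of order $q^2$ for every $q$ in some infinite arithmetic progression of odd integers.
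\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). A degree map gives a one-dimensional component, so (i) implies (iv) by Proposition \ref{obst}.

Assume (iv), and write $A=\C\oplus M_{d_1}(\C)\oplus\dots\oplus M_{d_s}(\C)$. If $s\le1$, then $A$ is the group algebra of a group of order $1$ or $2$, and (iii) holds. Let $s\ge2$, and put
$$C_1=M_{d_1}(\Q),\qquad C_2=M_{d_2}(\Q)\oplus\dots\oplus M_{d_s}(\Q).$$
Let $e_1=d_1$ and $e_2=d_2+\dots+d_s$. By Lemma \ref{split}, $C_h$ has an RBA-basis for the trace $t_h=\frac1{e_h}\tr$. Apply Theorem \ref{glue} with $M=2e_1e_2$. Since $\Delta$ is coprime to $M$, the sufficiently large integers $q$ with
$$q\equiv0\pmod\Delta,\qquad q\equiv1\pmod M$$
form an infinite arithmetic progression of odd integers. For each of them we obtain a standard integral table basis $\B$ of $A$ of order $q^2$.

The map $\tr$ on $C_h$ is the sum of the irreducible characters of $C_h$. By Theorem \ref{glue}(ii), each of these characters has multiplicity $(q-1)g_h/e_h$. This is an integer because $e_h$ divides $q-1$. By Theorem \ref{glue}(i), every element of $\B$ occurs in $b_ib_i^*$ whenever $i\ge1$. So $\B$ is primitive.
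\end{proof}

In terms of characters, a list $1,d_1,\dots,d_s$ of positive integers is the list of irreducible character degrees of a standard integral table algebra unless $s=1$ and $d_1>1$.

\section{Examples}

The denominators in Lemma \ref{denom} are far from the smallest possible. In practice it is better to look for partition bases directly, and then to choose the parameters so that all $l_i$ and $q\gamma_{ijk}$ are integers. Here are two partition bases of $M_2(\Q)$ for $t=\frac12\tr$:
$$\U=\left\{\frac19\begin{bmatrix}-1&-2\\-2&3\end{bmatrix},\
\frac19\begin{bmatrix}2&4\\4&6\end{bmatrix},\
\frac19\begin{bmatrix}4&-4\\2&0\end{bmatrix},\
\frac19\begin{bmatrix}4&2\\-4&0\end{bmatrix}\right\},$$
$$\V=\left\{\frac1{49}\begin{bmatrix}10&12\\12&-2\end{bmatrix},\
\frac1{49}\begin{bmatrix}-9&6\\6&27\end{bmatrix},\
\frac1{49}\begin{bmatrix}24&12\\-30&12\end{bmatrix},\
\frac1{49}\begin{bmatrix}24&-30\\12&12\end{bmatrix}\right\}.$$
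Their vectors $(a_1,\dots,a_4)$ are $\frac19(1,4,2,2)$ and $\frac1{49}(4,9,18,18)$.

For any partition basis of $M_2(\Q)$, the polarized Cayley--Hamilton identity gives
\begin{equation}\label{CH}
u_iu_j=a_iu_j+a_ju_i+\big([j=i^*]\,a_i-2a_ia_j\big)I_2+\tfrac12(u_iu_j-u_ju_i).
\end{equation}
The trilinear form $\frac12t((xy-yx)z)$ is alternating, and it vanishes when an argument is $I_2=\sum_iu_i$. So it has the same absolute value $\omega$ on all triples of distinct basis elements. Hence the coefficient of $u_k$ in the last term of \eqref{CH} is $\pm\omega/a_k$ if $i,j,k^*$ are distinct, and is $0$ otherwise. Computing one commutator gives $\omega=4/81$ for $\U$ and $\omega=108/2401$ for $\V$. Thus $81\gamma_{ijk}\in\Z$ for $\U$, $2401\gamma_{ijk}\in\Z$ for $\V$, and $|\gamma_{ijk}|<3$ for both.

\begin{example}{\rm
Take $C_1=M_2(\Q)$ with the basis $\U$, and $C_2=\Q$. Let $q=81$, $g_1=9x$ and $g_2=82-9x$, where $x\in\{4,\dots,8\}$. With $(w_1,\dots,w_4)=(1,4,2,2)$ we have $l_i=xw_i$ for $i\le4$, and $l_5=82-9x$. For $1\le i,j,k\le4$, equations \eqref{lam} and \eqref{CH} give
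$$\lambda_{ijk}=(x^2-2)w_iw_j+(9-x)\big([j=i^*]\,w_i+[j=k]\,w_i+[i=k]\,w_j\big)+\frac{36\varepsilon}{w_k}.$$
Here $\varepsilon=0$ unless $i,j,k^*$ are distinct, in which case $\varepsilon=\pm1$ and $w_iw_jw_k\ge4$. So these constants are positive. If one of the indices is $5$, then $\gamma_{ijk}\ge0$, and $\lambda_{ijk}>0$ because all $l_i\ge4$. We obtain five primitive standard integral table bases of $\C\oplus\C\oplus M_2(\C)$ of order $6561$. The character of degree $2$ has multiplicity $360x$, and the nonprincipal linear character has multiplicity $80(82-9x)$.
}\end{example}

\begin{example}{\rm
Take $C_1=C_2=M_2(\Q)$ with the bases $\U$ and $\V$. Let
$$q=81\cdot2401=194481,\qquad g_1=9\cdot3343,\qquad g_2=49\cdot3355.$$
Then $g_1+g_2=q+1$, and the $l_i$ are the entries of $3343\,(1,4,2,2)$ and $3355\,(4,9,18,18)$. Since $3343\cdot3340>3q$, Theorem \ref{constr}(iv) applies. This gives a primitive standard integral table basis of $\C\oplus M_2(\C)\oplus M_2(\C)$ of rank $9$ and order $21^8$. Its multiplicities are $1$, $97240\,g_1$ and $97240\,g_2$. By Proposition \ref{obst}, every standard integral table algebra of rank between $2$ and $8$ has a linear character other than $\delta$, so rank $9$ is the first nontrivial rank at which this fails.
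}\end{example}

\section{Feasibility conditions for association schemes}

Throughout this section $A$ has at least three simple components, and $\B$ is the basis of order $q^2$ constructed in the proof of Theorem \ref{main}. Its structure constants and multiplicities are nonnegative integers. We check two more conditions that hold in the adjacency algebra of every association scheme.

The first is that $\lambda_{iji}\delta_i$ is even when $b_j=b_j^*\ne b_0$ (see \cite[\S5]{HMX6}). It holds here because $\delta_i=(q-1)l_i$ is even for every $i\ge1$, and $\lambda_{0j0}=0$.

The second is the Krein condition (see \cite{Hob}). Define a bilinear product on $A$ by $b_i\circ b_j=[i=j]\,b_i$. For a scheme this is the entrywise product of matrices, so it preserves positive semidefiniteness. We regard $A$ as an algebra of block diagonal matrices, and write $X\ge0$ if $X$ is positive semidefinite.

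\begin{proposition}
If $q$ is sufficiently large, then $X\circ Y\ge0$ for all $X,Y\ge0$ in $A$.
\end{proposition}

\begin{proof}
The element $\B^+=(q^2,0)$ is the identity for $\circ$. So we may assume that $X=(0,x)$ and $Y=(0,y)$ with $x,y\in\C\otimes_\Q C$. Write $X=\sum_i\xi_ib_i$ and $Y=\sum_i\eta_ib_i$. Since $\xi_{i^*}=\bar\xi_i$ and $\eta_{i^*}=\bar\eta_i$, the element $X\circ Y$ is Hermitian.

The $b_i$ are real matrices, so $\bar Y=\sum_i\bar\eta_ib_i\ge0$. By \eqref{orth}, the first coordinate of $X\circ Y$ is
$$\sum_i\xi_i\eta_i\delta_i=\frac1n\,\tau(X\bar Y)\ge0.$$

The second coordinate is $\xi_0\eta_01+\sum_{i\ge1}\xi_i\eta_i(qu_i-l_i1)$, where $\xi_0,\eta_0\ge0$. Let $\beta_i$ be the operator norm of $qu_i-l_i1$. Since $x\ge0$, equation \eqref{orth} gives
$$|\xi_i|=\frac{|\tau(Xb_i^*)|}{n\delta_i}\le\frac{\beta_i\,\tau(X)}{n\delta_i}=\frac{\beta_i}{\delta_i}\,\xi_0,$$
and similarly for $\eta_i$. So the sum over $i\ge1$ has norm at most $\xi_0\eta_0\sum_{i\ge1}\beta_i^3/\delta_i^2$. By \eqref{size}, $\beta_i=O(q)$ and $\delta_i\ge aq(q-1)/3$. Hence $\sum_{i\ge1}\beta_i^3/\delta_i^2\le1$ for large $q$, independently of $X$ and $Y$. The second coordinate is then positive semidefinite.
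\end{proof}

Thus these conditions place no restriction on the character degrees of an association scheme beyond Theorem \ref{main}(iv). They do not, however, imply that a scheme exists. For instance, we do not know whether $\C\oplus M_2(\C)\oplus M_2(\C)$ is the adjacency algebra of an association scheme.

\section{Table bases of real semisimple algebras}

It was observed in \cite{HMX} that the real quaternion algebra $\mathbb H$ has no RBA-basis. In this section we determine all the real algebras that have one. For a real semisimple algebra
$$E=\bigoplus_iM_{d_i}(\R)\oplus\bigoplus_jM_{e_j}(\C)\oplus\bigoplus_kM_{f_k}(\mathbb H),$$
put $\sigma(E)=\sum_id_i-2\sum_kf_k$. If $E$ is a traced algebra, write $E^\pm=\{x\in E:x^*=\pm x\}$. These two subspaces are orthogonal complements of each other. The next lemma is a form of the Frobenius--Schur count of involutions.

\begin{lemma}\label{FS}
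Every nonzero real semisimple algebra $E$ can be made a traced algebra. However this is done, $\dim E^+-\dim E^-=\sigma(E)$.
\end{lemma}

\begin{proof}
Take conjugate transposition on each component, and let $t$ be the real part of the matrix trace, normalized so that $t(1)=1$. The components $M_d(\R)$, $M_e(\C)$ and $M_f(\mathbb H)$ then contribute $d$, $0$ and $-2f$ to $\dim E^+-\dim E^-$.

Now take any traced structure on $E$, and let $L_x$ be left multiplication by $x$. The adjoint of $L_x$ is $L_{x^*}$. So the quadratic form $x\mapsto\tr(L_x^2)$ is positive definite on $E^+$ and negative definite on $E^-$. Its signature is therefore $\dim E^+-\dim E^-$. Since this form depends only on the algebra $E$, the lemma follows.
\end{proof}

\begin{thm}\label{real}
Let $E$ be a nonzero real semisimple algebra.
\begin{enumerate}
\item[$(i)$] $E\simeq\R\B$ for some RBA-basis $\B$ if and only if $\sigma(E)\ge1$.
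\item[$(ii)$] $E\simeq\R\B$ for some table basis $\B$ if and only if $\sigma(E)\ge1$ and $E$ has a component isomorphic to $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $E=\R\B$. By Lemma \ref{FS}, $\sigma(E)$ is the trace of the linear map $*$, which is the number of $*$-fixed elements of $\B$. Since $b_0^*=b_0$, we get $\sigma(E)\ge1$. A positive degree map sends $E$ onto $\R$, and so gives a component isomorphic to $\R$. This proves necessity in both parts.

Suppose $\sigma(E)\ge1$. Choose orthonormal bases $y_1,\dots,y_m$ of $E^+$ and $z_1,\dots,z_p$ of $E^-$ with $y_m=1$. We have $p<m$. The elements $y_j\pm z_j$ $(j\le p)$ and $y_j$ $(j>p)$ form an orthogonal basis that contains $1$ and is permuted by $*$. This proves (i).

Suppose in addition that $E=\R\oplus C$. We may assume $C\ne0$, and we have $\sigma(C)\ge0$. Choose orthonormal bases $y_1,\dots,y_m$ of $C^+$ and $z_1,\dots,z_p$ of $C^-$, so that $p\le m$. The orthogonal group of $C^+$ is transitive on unit vectors, so we may arrange that $1=(y_1+\dots+y_m)/\sqrt m$. Then
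$$\frac{y_j\pm z_j}{2\sqrt m}\quad(j\le p),\qquad\frac{y_j}{\sqrt m}\quad(j>p)$$
form a partition basis of $C$. For large $q$, Theorem \ref{constr} gives a standard table basis that spans $E$.
\end{proof}

\end{document}
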